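\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Grow}{\texttt{Grow}}

\title{Short Proofs for Telephone $k$-Multicast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In telephone $k$-multicast, a message held by the root of a graph must reach any $k$ out of $t$ terminals as quickly as possible, with each informed vertex making at most one call per round. Hathcock, Kortsarz and Ravi gave an additive $\tilde O(k^{1/2})$ approximation for directed graphs and a multiplicative $\tilde O(t^{1/3})$ approximation for undirected graphs, both for this problem and for the related problem of finding a $k$-tree of minimum poise.

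We give short, self-contained proofs of both theorems. The additive bound comes from two greedy loops, which produce the schedule directly. The multiplicative bound comes from a recursion with a single rule: each vertex of a growing tree attaches, a fixed number of times, the best subtree that the recursion finds among the unused vertices. This gives ratio $\tilde O(k^{1/h})$ for every fixed $h$, even in directed graphs, without contraction, matroids, linear programming, height reduction or potential functions.
\end{abstract}

\section{Introduction}

We consider how fast one processor can spread a message through a synchronous network. In the \emph{Telephone Model}~\cite{HHL88}, only the root $r$ is informed at the start. In each round the message crosses a matching from informed vertices to uninformed ones, following the direction of the arcs if the graph is directed. Hathcock, Kortsarz and Ravi~\cite{HKR26} studied the following \textbf{Minimum Time Telephone $k$-Multicast} problem ($k$-MTM), whose optimum we denote by $\OPT$.

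\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
{\bf Input:} An $n$-vertex graph $G$, directed or undirected, a root $r$, a set $S$ of $t$ terminals, and an integer $k\le t$.

{\bf Required:} A shortest schedule that informs at least $k$ terminals.
\end{minipage}}\end{center}

For $k=t$, Elkin and Kortsarz obtained ratio $O(\log k/\log\log k)$ in undirected graphs~\cite{EK06b}, and a schedule of length $O(\OPT\log k+\sqrt k)$ in directed graphs~\cite{EK06a}. For general $k$, the algorithm must also decide which terminals to inform.

\paragraph{Minimum Poise Trees}
A \emph{$k$-tree} is a tree rooted at $r$, with arcs directed away from $r$, that contains at least $k$ terminals. Its \emph{degree} is the largest number of children of a vertex, and its \emph{poise} is its degree plus its height. Ravi~\cite{Rav94} showed that poise and multicast time agree up to a logarithmic factor. This leads to the \textbf{Minimum Poise Steiner $k$-Tree} problem, whose optimum we denote by $p^*$.

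\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
{\bf Input:} $G$, $r$, $S$ and $k$ as above.

{\bf Required:} A $k$-tree of least poise.
\end{minipage}}\end{center}

\begin{definition}[\cite{HKR26}]
An algorithm is an $\tilde O(f(k))$-additive approximation if, on an instance with optimum $x$, its solution costs $\tilde O(x)+\tilde O(f(k))$.
\end{definition}

\subsection{Our results}

We reprove the two multicast theorems of~\cite{HKR26}. (Their result on Directed Steiner Tree in graphs of bounded treewidth concerns a different problem and is not treated here.) Our algorithms are deterministic, and no proof relies on an outside result. Logarithms are to base $2$.

\begin{theorem}\label{thm:add}
On directed graphs, Minimum Poise Steiner $k$-Tree and $k$-MTM have polynomial time $\tilde O(k^{1/2})$-additive approximations. Specifically, we find a $k$-tree of poise $O(p^*\log k+\sqrt k)$ and a schedule of length $O(\OPT\log k+\sqrt k)$.
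\end{theorem}

Our proof keeps the greedy packing of~\cite{EK06a,HKR26} and the shortest path forest of~\cite{HKR26}. It drops the matroid coverage subroutine, the separate algorithm for the case of many packed trees, and the appeal to Ravi's scheduling theorem. It is already noted in~\cite{HKR26} that their subroutine can be implemented greedily. Here the subroutine and its repetitions become one loop, analyzed by one inequality, and each pass of that loop is a round of the schedule.

\begin{theorem}\label{thm:mult}
Fix an integer $h\ge1$. On directed and undirected graphs, $k$-MTM has a polynomial time $O(k^{1/h}\log k)$ approximation, and Minimum Poise Steiner $k$-Tree has a polynomial time $O(k^{1/h}\log^2k)$ approximation. In particular, taking $h=3$, both problems have an $\tilde O(t^{1/3})$ approximation on undirected graphs.
\end{theorem}

The proof of this theorem takes a different route from the earlier ones. The undirected algorithm of~\cite{HKR26} packs small trees, contracts them into super-terminals, packs again, and alternates between covering terminals and discarding them. We need none of these steps. (Their analysis bounds degree and height separately. Ours bounds the poise, as the theorem requires.)

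The closest recent work is that of Kamali and Seyed-Javadi~\cite{KS26}, who find a schedule of length $O(h^3\log k)(\OPT+k^{1/h})$ in time $n^{O(h)}$ for directed $k$-MTM. Up to logarithmic factors, this implies both theorems and is stronger than either, so our contribution is the proofs and not the ratios. Their argument constructs a height-reduced version of the optimal tree, unfolds the graph into a tree of jump sequences, and runs a recursive greedy algorithm against exponential vertex penalties, whose changes must be controlled across the levels of the recursion. We keep our subtrees vertex-disjoint, so no penalties are needed, and we compare them with the optimal tree itself.

\subsection{Technical Overview}

Both proofs use the same observation. Deleting a set $A\ni r$ from a tree of degree $B$ leaves a collection of subtrees, at most $B$ of which hang from any one vertex $a\in A$. Each of these subtrees is an option for $a$. So if $a$ chooses greedily, $B$ of its choices pay for all of them. This is the charging argument for the locally greedy algorithm of Fisher, Nemhauser and Wolsey~\cite{FNW78}; see also Chekuri and Kumar~\cite{CK04}.

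\paragraph{The Additive Bound}
We let $A$ consist of $r$ and at most $\lceil\sqrt k\rceil$ disjoint shallow trees, chosen so that no vertex outside $A$ is close to many terminals. The vertices of $A$ then take turns calling the neighbor that is close to the most new terminals. Every $B$ passes halve the number of terminals still needed.

\paragraph{The Multiplicative Bound}
First ignore the height. The apparent obstacle to a greedy algorithm is that a chosen subtree may cut through the optimal tree and block it. Our remedy is to let \emph{every} vertex of a chosen subtree make $L$ choices of its own. The observation then applies with $A$ equal to the whole final tree, since any blocked branch hangs from the last vertex that blocks it. Each level of recursion multiplies the attainable number of terminals by $L$, but only adds $L$ to the degree and $1$ to the approximation factor. The idea of a recursive greedy algorithm comes from work on Directed Steiner Tree~\cite{Zel97,CCC99}.

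To control the height, we run the recursion in the time-expanded graph, which has one layer per round. This reduction appears in~\cite{KS26}, where it is combined with randomized rounding algorithms such as that of~\cite{GKL22}.

\section{Preliminaries}

\paragraph{Conventions}
All graphs are directed from now on. Replacing an undirected edge by two opposite arcs does not change the schedules, and counting the edge to the parent would change the degree of a tree by at most $1$. We assume that at least $k$ terminals are reachable from $r$, and that $k\ge2$, since $k=1$ is a shortest path problem. Note that $\OPT\le n$.

We let each informed vertex call any one out-neighbor in each round. Dropping calls to informed vertices, and all but one of the calls to any other vertex, gives a matching that informs the same vertices.

\paragraph{Hanging Subtrees}
Let $T^*$ be a tree rooted at $r$, and let $A$ be a set of vertices containing $r$. Each component $Q$ of $T^*-A$ is a tree whose root has its $T^*$-parent $a$ in $A$. We say that $Q$ \emph{hangs from} $a$. If $T^*$ has degree at most $B$, then at most $B$ components hang from each vertex.

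\paragraph{Schedules and Trees}
Given a schedule of length $\tau$ that informs $k$ terminals, make each informed vertex other than $r$ a child of the vertex that informed it. This gives a $k$-tree whose degree and height are both at most $\tau$. For the converse we use an elementary form of the scheduling bound of~\cite{Rav94}.

\begin{lemma}\label{lem:sched}
A tree with degree $B$, height $D$ and $\ell$ leaves can be informed from its root in at most $D+\min\{\ell,\,B\log\ell\}$ rounds.
\end{lemma}
\begin{proof}
Once informed, each vertex calls its children in consecutive rounds, in nonincreasing order of the number of leaves in their subtrees. Follow the path from the root to a leaf, and say that its $j$-th arc is the $i_j$-th call of its tail. The leaf is informed in round $\sum_j i_j\le D+\sum_j(i_j-1)$. The last sum counts the siblings that are called before vertices of the path. Their subtrees are disjoint, so the sum is at most $\ell$. Also, whenever $i_j\ge2$, the number of leaves below the current vertex drops by at least half. So the sum has at most $\log\ell$ nonzero terms, each less than $B$.
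\end{proof}

\section{An additive approximation for directed graphs}

Let $q=\lceil\sqrt k\rceil$, and let $D$ be a guess for the height. Procedure \texttt{PackAndCall} (Algorithm~\ref{alg:add}) maintains a vertex set $A$. For $c\notin A$, we write $N(c)$ for the set of terminals that $c$ reaches in $G-A$ by a path of at most $D$ arcs. The set $A$ changes only in the first loop.

\begin{algorithm}[ht]
\caption{\texttt{PackAndCall}}\label{alg:add}
\Input{Digraph $G$ with root $r$ and terminals $S$, and numbers $k$ and $D$.}
\Output{A subgraph $H$ in which $r$ reaches at least $k$ terminals.}
\BlankLine
Delete the vertices at distance more than $D$ from $r$, and set $A\gets\{r\}$.\;
\While{$|A\cap S|<k$ and some $c\notin A$ has $|N(c)|\ge q$}{
  In a shortest path tree of $G-A$ rooted at $c$, keep the paths to $q$ terminals of $N(c)$. Add the vertices of this \emph{packed tree} to $A$.\;
}
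In a shortest path tree of $G$ rooted at $r$, keep $r$ and the paths to the roots of the packed trees. Call the result $T_0$.\;
Mark the terminals in $A$.\;
\While(\tcp*[f]{one pass}){fewer than $k$ terminals are marked}{
  \ForEach{$a\in A$ with an out-neighbor outside $A$}{
    \emph{Select} an arc $ac$, $c\notin A$, for which $N(c)$ has the most unmarked terminals, and mark them.\;
  }
}
Run one breadth-first search in $G-A$ from all heads of selected arcs. Let $F$ be the forest formed by its paths to the marked terminals outside $A$.\;
\Return the union $H$ of $T_0$, the packed trees, the selected arcs and $F$.\;
\end{algorithm}

If a pass marks nothing, we abandon the guess $D$. Hence the procedure runs in polynomial time.

\subsubsection*{Analysis}
Suppose that $G$ has a $k$-tree $T^*$ of degree at most $B$ and height at most $D$. The first line deletes no vertex of $T^*$.

\begin{claim}\label{cl:passes}
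The guess $D$ is not abandoned, and there are at most $B\log k+1$ passes.
\end{claim}
\begin{proof}
Let $m_i$ be $k$ minus the number of terminals that are marked after $i$ passes. Consider a pass $i\ge1$ with $m_i>0$, and let $g(a)$ be the number of terminals newly marked by $a$ in this pass. When the pass ends, $T^*$ has at least $m_i$ unmarked terminals, all outside $A$.

Let $Q$ be a component of $T^*-A$, with root $c$, that hangs from $a$. All terminals of $Q$ lie in $N(c)$, and $a$ could have selected $ac$. So at most $g(a)$ terminals of $Q$ are unmarked when the pass ends. Summing over the components gives
\[
 m_i\le B\sum_{a\in A}g(a)=B\,(m_{i-1}-m_i).
\]
Thus the pass marks something, and $m_i\le m_{i-1}/(1+1/B)\le 2^{-1/B}m_{i-1}$. Since $m_0\le k$, we can have $m_i\ge1$ only if $i\le B\log k$.
\end{proof}

\begin{claim}\label{cl:small}
The tree $T_0$, each packed tree, and each tree of $F$ have height at most $D$ and at most $q$ leaves.
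\end{claim}
\begin{proof}
This holds for the packed trees by construction. Each of them adds at least $q$ terminals to $A$, and $q^2\ge k$, so there are at most $q$ of them. Together with the first line of the procedure, this gives the claim for $T_0$.

Every marked terminal outside $A$ is within distance $D$, in $G-A$, of the head of a selected arc. So a tree of $F$ with root $c$ has height at most $D$, and its leaves lie in $N(c)$. Arcs are selected only if the first loop ended with $|A\cap S|<k$, and in that case $|N(c)|<q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
The packed trees and the trees of $F$ are pairwise vertex-disjoint. So a vertex has at most $q$ outgoing arcs in these trees, at most $q$ in $T_0$, and at most one selected arc per pass. Every vertex of $H$ is reached from $r$ by following $T_0$, a packed tree, a selected arc and $F$, in this order and possibly skipping some of them. Hence a shortest path tree of $H$ is a $k$-tree with
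\[
 \text{degree at most } B\log k+2q+1\qquad\text{and}\qquad\text{height at most } 3D+1.
\]

The same order gives a schedule. Inform $T_0$, and then all packed trees in parallel. Next make the calls along the selected arcs, one round per pass. Finally inform all trees of $F$ in parallel. By Lemma~\ref{lem:sched} and the two claims, this takes at most $3(D+q)+B\log k+1$ rounds.

We try every $D\le n$ and keep the best tree and the best schedule. Taking $T^*$ to be a $k$-tree of minimum poise gives poise $O(p^*\log k+\sqrt k)$. Taking $T^*$ to be the tree of an optimal schedule, with $B=D=\OPT$, gives length $O(\OPT\log k+\sqrt k)$.
\end{proof}

\section{The Tree Growing Algorithm}

This section concerns degrees only. Fix a positive integer $L$, and write $w(T)$ for the number of terminals in a tree $T$. Procedure $\Grow_h$ is given in Algorithm~\ref{alg:grow}, where $G-T$ denotes $G$ with the vertices of $T$ deleted.

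\begin{algorithm}[ht]
\caption{$\Grow_h(G,r)$}\label{alg:grow}
\Input{Digraph $G$ with terminals, a vertex $r$, and an integer $h\ge0$.}
\Output{A tree in $G$ rooted at $r$.}
\BlankLine
\If{$h=0$}{\Return a path from $r$ to a terminal, or the single vertex $r$ if there is none.\;}
$T\gets\{r\}$.\;
\While{some $a\in T$ has fewer than $L$ pieces and has an out-neighbor outside $T$}{
  Compute $\Grow_{h-1}(G-T,c)$ for every out-neighbor $c\notin T$ of $a$.\;
  Take one of these trees with the most terminals, and add it to $T$ with the arc from $a$ to its root. Call this tree a \emph{piece of $a$}.\;
}
\Return $T$.\;
\end{algorithm}

Each call keeps its own count of pieces. Thus every vertex that joins $T$ may receive $L$ pieces, whatever happened to it inside the recursive call.

\subsubsection*{Analysis}

\begin{claim}\label{cl:degree}
$\Grow_h$ runs in time $n^{2h+O(1)}$ and returns a tree of degree at most $hL+1$.
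\end{claim}
\begin{proof}
Both statements hold for $h=0$. For $h\ge1$, there are at most $n$ iterations, each with at most $n$ recursive calls. The pieces are vertex-disjoint, so by induction a vertex has at most $(h-1)L+1$ children inside a piece. It gains at most $L$ more from its own pieces.
\end{proof}

\begin{claim}\label{cl:grow}
Let $T=\Grow_h(G,r)$. For every tree $T^*$ in $G$ with root $r$ and degree at most $L$,
\[
 w(T)\ \ge\ \min\Bigl\{L^h,\ \frac{w(T^*)}{h+1}\Bigr\}.
\]
\end{claim}
\begin{proof}
We use induction on $h$, the case $h=0$ being clear. Let $h\ge1$, and suppose that $w(T)<L^h$. Let $g(a)$ be the total number of terminals in the pieces of $a$. Since the pieces are disjoint, $\sum_a g(a)\le w(T)$.

Let $Q$ be a component of $T^*-T$, with root $c$, that hangs from $a$. As $c\notin T$ at termination, $a$ has $L$ pieces. When each of them was chosen, all of $Q$ lay outside the current tree, and the call rooted at $c$ was one of the candidates. By induction, each of these pieces has at least $\min\{L^{h-1},w(Q)/h\}$ terminals. Therefore
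\[
 g(a)\ \ge\ \min\{L^h,\ L\,w(Q)/h\}.
\]
But $g(a)\le w(T)<L^h$, so $w(Q)\le h\,g(a)/L$. At most $L$ components hang from each vertex, and hence
\[
 w(T^*)\ \le\ w(T)+\sum_Q w(Q)\ \le\ w(T)+h\sum_a g(a)\ \le\ (h+1)\,w(T).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:degree}
Fix $h\ge1$. If $L^h\ge k$ and $G$ has a $k$-tree of degree at most $L$, then a $k$-tree of degree $O(L\log k)$ can be found in polynomial time.
\end{corollary}
\begin{proof}
Run $\Grow_h(G,r)$ repeatedly. After each run, remove the terminals found from $S$, leaving the graph unchanged. If $m>0$ more terminals are needed to reach $k$, the assumed $k$-tree still contains at least $m$ terminals. By Claim~\ref{cl:grow}, the next run finds at least $m/(h+1)$ new ones. So $\lfloor(h+1)\ln k\rfloor+1$ runs suffice, and we stop after that many. Return a shortest path tree of the union of the trees found. By Claim~\ref{cl:degree}, its degree is $O(L\log k)$.
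\end{proof}

\section{The undirected case}

We now prove Theorem~\ref{thm:mult}. The argument applies to all digraphs, and so includes undirected graphs.

\begin{definition}
The time-expanded graph $G_\tau$ has a vertex $(v,i)$ for every vertex $v$ of $G$ and every $0\le i\le\tau$. It has an arc from $(u,i-1)$ to $(v,i)$ whenever $u=v$ or $uv$ is an arc of $G$. Its root is $(r,0)$, and its terminals are the vertices $(s,\tau)$ with $s\in S$.
\end{definition}

\begin{claim}\label{cl:time}
If $\tau=\OPT$, then $G_\tau$ has a $k$-tree of degree at most $2$. Conversely, for any $\tau$, a $k$-tree $T$ of degree $\Delta$ in $G_\tau$ gives a schedule of length $\Delta\tau$ that informs $k$ terminals of $G$.
\end{claim}
\begin{proof}
Take an optimal schedule, and keep the vertices $(v,i)$ for which $v$ is informed after $i$ rounds. For $i\ge1$, let the parent of $(v,i)$ be $(u,i-1)$ if $u$ informs $v$ in round $i$, and $(v,i-1)$ otherwise. This is a $k$-tree. The children of a vertex are its own next copy and at most one vertex that it calls.

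For the converse, use $\tau$ phases of $\Delta$ rounds each. In phase $i$, each $u$ with $(u,i-1)\in T$ calls every $v\ne u$ such that $(v,i)$ is a child of $(u,i-1)$. By induction on $i$, every $v$ with $(v,i)\in T$ is informed after $i$ phases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $L=\lceil k^{1/h}\rceil\ge2$. For every $\tau\le n$, run the algorithm of Corollary~\ref{cor:degree} on $G_\tau$. Whenever it returns a $k$-tree, convert that tree into a schedule by Claim~\ref{cl:time}, and keep the shortest schedule obtained. The choice $\tau=\OPT$ succeeds and gives length $O(k^{1/h}\log k)\cdot\OPT$.

For the poise problem, output the $k$-tree of this schedule, whose poise is at most twice the length. A $k$-tree of minimum poise can be pruned to have at most $k$ leaves, so Lemma~\ref{lem:sched} gives $\OPT\le p^*\log k$. Hence the output has poise $O(k^{1/h}\log^2k)\cdot p^*$. The last statement of the theorem follows since $k\le t$.
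\end{proof}

\end{document}
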